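\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Coro}{Corollary}[section]
\newtheorem{Rem}{Remark}[section]

\newcommand{\finishproof}{\hfill $\Box$ \vspace{3mm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dist}{\mathop{\rm dist}}

\begin{document}

\title{On a short construction of normalized differentials on hyperelliptic
curves of infinite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kappeler and Topalov on normalized
differentials on the spectral curves of Zakharov-Shabat operators. All the
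differentials are obtained by inverting one matrix, and the uniform estimates
of their zeros follow from one bound on its entries.
\end{abstract}


\section{Introduction}\label{sec:intro}

On a closed Riemann surface, normalized differentials are found by linear
algebra. One takes any basis of the holomorphic $1$-forms and writes down the
matrix of its $A$-periods. By Riemann's bilinear relation this matrix has no
kernel, and the columns of its inverse are the coefficients of the forms dual
to the $A$-cycles.

The spectral curves of integrable PDEs typically have infinite genus. Here one
also has to control the differentials at infinity, follow their dependence on
the curve, and locate their zeros. For the curves of the periodic nonlinear
Schr\"odinger (NLS) equation this was done by Kappeler and Topalov \cite{KT}.
The purpose of this note is to show that their theorem, with all its uniform
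estimates, follows from the classical recipe.

Let $L^2_c:=L^2(\R/\Z,\C)\times L^2(\R/\Z,\C)$. For
$\varphi=(\varphi_1,\varphi_2)\in L^2_c$ the Zakharov-Shabat operator is
\[
L(\varphi):=i\begin{pmatrix}1&0\\0&-1\end{pmatrix}\partial_x+
\begin{pmatrix}0&\varphi_1\\ \varphi_2&0\end{pmatrix}.
\]
Let $\Delta(\la,\varphi)$ be the trace of the monodromy matrix of
$L(\varphi)y=\la y$ over $[0,1]$, and put $\RR:=\Delta^2-4$. The periodic
eigenvalues of $L(\varphi)$ on $[0,2]$ are the zeros of $\RR(\cdot,\varphi)$,
and their algebraic multiplicities are the orders of these zeros \cite{KLT2}.
We write $L^2_\bullet$ for the set of potentials for which no multiplicity
exceeds two, and $Z_\varphi$ for the set of double eigenvalues. To
$\varphi\in L^2_\bullet$ belongs the Riemann surface
\[
{\mathcal C}^\bullet_\varphi:=
\big\{(\la,w)\in\C^2\,\big|\,w^2=\RR(\la,\varphi),\ \la\notin Z_\varphi\big\}.
\]
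For $\varphi$ in a neighborhood $\W$ of a given $\psi\in L^2_\bullet$, the
eigenvalues fall into pairs $\la^\pm_m$, $m\in\Z$, surrounded by disjoint
contours $\Ga_m$ that do not depend on $\varphi$. The cycle $A_m$ is the lift
of $\Ga_m$ to the canonical sheet. These are the cycles used in \cite{KT}; we
recall their definition in Section~\ref{sec:prelim}.

Every entire function $\zeta$ defines a holomorphic differential
$\om_\zeta:=\zeta(\la)\,d\la/w$ on ${\mathcal C}^\bullet_\varphi$. If $\zeta$
vanishes on $Z_\varphi$, then
\[
V(r):=\frac i2\int_{{\mathcal C}^\bullet_\varphi\cap\{|\la|\le r\}}
\om_\zeta\wedge\overline{\om_\zeta}
=2\int_0^r\!\!\int_0^{2\pi}
\frac{|\zeta(\rho e^{i\theta})|^2}{|\RR(\rho e^{i\theta})|}\,\rho\,d\theta\,d\rho
\]
is finite for every $r>0$.

\begin{Th}\label{th:growth}
Let $\varphi\in\W$ and let $\zeta\not\equiv0$ be an entire function vanishing
on $Z_\varphi$. If all $A$-periods of $\om_\zeta$ are zero, then
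$V(r)\ge c\,r^2$ for some $c>0$ and all $r\ge1$.
\end{Th}

This yields a vanishing theorem.

\begin{Th}\label{th:vanishing}
Let $\varphi\in\W$ and let $\zeta$ be an entire function vanishing on
$Z_\varphi$. If all $A$-periods of $\om_\zeta$ are zero and $V(m\pi)=o(m^2)$
as $m\to\infty$, then $\zeta\equiv0$.
\end{Th}

\begin{Rem}
In \cite{KT} both statements are proved with the exponent $2/\pi$ in place of
$2$. The exponent $2$ is optimal: for $\varphi=0$ one has $\RR=-4\sin^2\la$,
and $\zeta=\sin\la$ gives zero periods and $V(r)=\pi r^2/2$.
\end{Rem}

We now state the main theorem of \cite{KT}. Put
$\tau_k:=(\la_k^++\la_k^-)/2$, $\gamma_k:=\la_k^+-\la_k^-$, and
$D_k(r):=\{\la\in\C\,|\,|\la-k\pi|<r\}$. Let $\pi_k:=k\pi$ for $k\ne0$ and
$\pi_0:=1$. Infinite products are limits of the partial products over
$|k|\le K$.

\begin{Th}\label{th:main}
Every $\psi\in L^2_\bullet$ has an open neighborhood $\W\subseteq L^2_\bullet$,
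with cycles $A_m$ as above, for which there are analytic functions
$\zeta_n:\C\times\W\to\C$, $n\in\Z$, an integer $N\ge1$, and a constant $C>0$
with the following properties. For all $n\in\Z$ and $\varphi\in\W$, the
differential $\om_n:=\zeta_n(\la,\varphi)\,d\la/w$ is normalized by
\begin{equation}\label{eq:normalization}
\frac1{2\pi}\int_{A_m}\om_n=\delta_{mn}\qquad\forall m\in\Z,
\end{equation}
and the zeros of $\zeta_n(\cdot,\varphi)$, counted with multiplicities, can be
labelled $\sigma^n_k$, $k\in\Z\setminus\{n\}$, so that:
\begin{itemize}
\item[(i)] $\sigma^n_k\in D_0(N\pi+\pi/4)$ for $|k|\le N$. For $|k|>N$,
$\sigma_k^n$ is the only zero in $D_k(\pi/4)$, and it is an analytic function
of $\varphi\in\W$.
\item[(ii)] For $|k|>N$ one has $|\sigma_k^n-\tau_k|\le|\gamma_k|^2c_k^n$, with
numbers $c^n_k=c^n_k(\varphi)\ge0$ satisfying $\sum_k(c_k^n)^2\le C$.
\item[(iii)] $\displaystyle\zeta_n(\la,\varphi)=
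-\frac2{\pi_n}\prod_{k\ne n}\frac{\sigma_k^n-\la}{\pi_k}$.
\item[(iv)] Suppose that $\la_k^+=\la_k^-$. If $k\ne n$, then
$\zeta_n(\tau_k,\varphi)=0$ and $\om_n$ is square integrable in small punctured
neighborhoods of $(\tau_k,0)$. If $k=n$, then $\om_n$ is square integrable in
no such neighborhood.
\end{itemize}
\end{Th}

The general plan of our proof is taken from \cite{KT}: a linear ansatz with
coefficients in $\ell^1$, the Fredholm alternative, a differential inequality
for $V$ to exclude a kernel, and Rouch\'e's theorem. In \cite{KT} the ansatz is
built on the zeros of $\partial_\la\Delta$ and depends on $n$. This leads to an
operator $T^n$ and a right hand side $b^n$ for each $n$. Uniformity in $n$ is
obtained by proving convergence to a further system $T^*\beta=b^*$, and for
(ii) the reader is referred to a separate argument in \cite{GK}.

Three changes shorten the proof. First, we use one matrix $T$, similar to
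$T^*$, for all $n$. Uniformity in $n$ then comes from commuting $T$ with a
diagonal matrix. Second, we build the ansatz on the midpoints $\tau_k$. The
off-diagonal entries in the $k$-th row of $T$ then carry the factor
$\gamma_k^2$, so that the estimate which makes $T$ Fredholm also proves (ii).
Third, with the exponent $2$ the vanishing theorem applies to the ansatz without
any further estimate. We need neither the zeros of $\partial_\la\Delta$, nor
Hadamard's factorization theorem, nor the product estimates in the appendix of
\cite{GK}. The only spectral input is the standard
Proposition~\ref{prop:spectrum}, which is also the starting point of \cite{KT}.

\medskip

\noindent{\em Applications:} The differentials $\om_n$ enter the definition of
angle variables for the NLS equation. See \cite{GK,MV} for the defocusing
equation, and the introduction of \cite{KT} for the focusing one.

\medskip

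\noindent{\em Related results:} (1) When $L(\varphi)$ is self-adjoint, the
zeros $\sigma_k^n$ lie in the spectral gaps. Near such potentials the
differentials are constructed in \cite{GK} by the implicit function theorem;
see also \cite{MV}. That method was introduced for the KdV equation in
\cite{KP}. It was adapted to neighborhoods of finite gap potentials in
$L^2_\bullet$ in \cite{KLT1}, and to the sinh-Gordon equation in \cite{KW}.
Klein \cite{Kl} constructs a canonical basis on the spectral curve of a complex
solution of the elliptic sinh-Gordon equation. For square integrable
differentials see \cite{AS,FKT}. We know of no proof of Theorem~\ref{th:main}
for arbitrary $\psi\in L^2_\bullet$ other than the one in \cite{KT}.

(2) The devices we use are classical. The passage from an exhaustion to period
relations on open surfaces goes back to Ahlfors; see \cite{AS,Ac}. Estimating
the growth of a Dirichlet integral by Wirtinger's inequality is Carleman's
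method \cite{Ca}. Commuting an operator with a weight to obtain decay of its
inverse is familiar from Combes and Thomas \cite{CT} and Jaffard \cite{Ja}. The
cancellation at the midpoint of a gap is also the source of the factor
$\gamma_k^2$ in \cite{GK,KP}.

\medskip

\noindent{\em Organization:} Section~\ref{sec:prelim} fixes the notation.
Theorems~\ref{th:growth} and \ref{th:vanishing} are proved in
Section~\ref{sec:vanishing}. Section~\ref{sec:outline} introduces the ansatz
and states the two propositions behind Theorem~\ref{th:main}. The proofs follow
in Sections~\ref{sec:existence} and \ref{sec:zeros}.


\section{Preliminaries}\label{sec:prelim}

\noindent{\em Periodic spectrum:} The function $\RR$ is analytic on
$\C\times L^2_c$. For this and for the following standard facts see \cite{GK};
we choose the radii as in \cite{KT}.

\begin{Prop}\label{prop:spectrum}
For every $\psi\in L^2_c$ there are an open ball $\W\subseteq L^2_c$ centered
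at $\psi$ and an integer $N_0\ge1$ such that the following holds for
$\varphi\in\W$.
\begin{itemize}
\item[(i)] Counted with multiplicities, the zeros of $\RR(\cdot,\varphi)$
consist of two points $\la_k^\pm$ in each disk $D_k(\pi/6)$, $|k|\ge N_0$, and
of $4N_0-2$ points $\la^\pm_k$, $|k|<N_0$, in $D_0\big((N_0-3/4)\pi\big)$.
\item[(ii)] The sums $\sum_k|\la_k^\pm-k\pi|^2$ are bounded on $\W$.
\item[(iii)] $\RR(\la,\varphi)=-4\prod_k(\la_k^+-\la)(\la_k^--\la)/\pi_k^2$.
\end{itemize}
\end{Prop}

Fix $\psi\in L^2_\bullet$. For $|k|\ge N_0$ put $U_k:=D_k(\pi/4)$ and
$U_k':=\overline{D_k(\pi/6)}$. Pair the remaining eigenvalues of $L(\psi)$ so
that each double eigenvalue forms a pair. For $|k|<N_0$ choose smooth Jordan
domains $U_k$ with disjoint closures in $D_0\big((N_0-3/4)\pi\big)$, and closed
Jordan domains $U'_k\subset U_k$ containing the $k$-th pair in their interior.
After shrinking $\W$, the interior of $U_k'$ contains exactly two eigenvalues
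$\la_k^\pm$ for every $\varphi\in\W$. In particular $\W\subseteq L^2_\bullet$.

Let $\Ga_k:=\partial U_k$, oriented counterclockwise. The functions $\tau_k$
and $\gamma_k^2$ are analytic on $\W$, because
$(\la_k^+)^p+(\la_k^-)^p=\frac1{2\pi i}\int_{\Ga_k}\la^p\,\partial_\la\RR/\RR\,d\la$
for $p=1,2$. We put
\[
E:=\C\setminus\bigcup_kU_k,\qquad r_K:=K\pi+\pi/4 .
\]
The set $E$ contains all $\Ga_k$ and the circles $|\la|=r_K$, $K\ge N_0$.

\medskip

\noindent{\em Standard and canonical roots:} Join $\la_k^-$ to $\la_k^+$ by a
simple polygonal arc $G_k\subseteq U_k'$. We take the segment if $|k|\ge N_0$,
and a point if $\gamma_k=0$. The standard root $w_k$ is the square root of
\[
(\la_k^+-\la)(\la_k^--\la)=(\tau_k-\la)^2-\gamma_k^2/4
\]
on $\C\setminus G_k$ with $w_k\sim-\la$ at infinity. Outside $U_k'$ it is
obtained by continuation from infinity, so there it is independent of the
choice of $G_k$ and analytic in $(\la,\varphi)$. The canonical root is
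\[
\sqrt[c]{\RR}:=2i\prod_k\frac{w_k}{\pi_k}\qquad\mbox{on }\
\C\setminus\bigcup_kG_k ,
\]
and $A_k$ is the lift of $\Ga_k$ to the sheet $w=\sqrt[c]{\RR}$. If
$\gamma_k=0$, then $\sqrt[c]{\RR}$ is holomorphic in $U_k$, and its only zero
there is a simple one at $\tau_k$. The residue theorem shows that for entire
$\zeta$,
\begin{equation}\label{eq:node}
\int_{A_k}\om_\zeta=0\iff\zeta(\tau_k)=0\qquad\mbox{if }\gamma_k=0 .
\end{equation}

\medskip

\noindent{\em Analytic maps:} We use two standard facts on maps defined on an
open subset of a complex Banach space.
\begin{itemize}
\item[(A1)] The pointwise limit of a locally uniformly bounded sequence of
analytic functions is analytic.
\item[(A2)] A bounded map into $\ell^1=\ell^1(\Z,\C)$ or into
${\mathcal L}(\ell^1)$ is analytic if its components, respectively its matrix
entries, are analytic.
\end{itemize}
The first follows from Vitali's theorem on complex lines. For the second,
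recall that $\|T\|=\sup_j\sum_m|T_{mj}|$ in ${\mathcal L}(\ell^1)$. Thus both
norms are suprema of moduli of finite linear combinations of entries. Cauchy's
estimates for these combinations therefore hold in norm, and they give
continuity and the convergence of difference quotients.

\medskip

\noindent{\em Partial fractions:} We introduce nodes $z_k\in U_k'$ and weights
$g_k$. For $|k|\ge N_0$ let
\[
z_k:=\tau_k,\qquad g_k:=|\gamma_k|^2 .
\]
For $|k|<N_0$ let $z_k$ be any point of $U_k'$, independent of $\varphi$, and
let $g_k:=1$. By Proposition~\ref{prop:spectrum}(ii) and by (A2), applied to
$(\gamma_k^2)_k$, the map $g:\W\to\ell^1$ is bounded and continuous.

Except in Section~\ref{sec:vanishing}, the letters $c,C$ denote positive
constants independent of $\la$, of $\varphi\in\W$, and of all indices. They
remain valid when the ball $\W$ is shrunk. Put $\br k:=1+|k|$. By construction
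the $\Ga_k$ have bounded lengths, $|z_m-z_k|\le C|m-k|$, and
\begin{equation}\label{eq:geometry}
\dist(U_k',\C\setminus U_k)\ge c,\qquad
\dist(U_m,U_k)\ge c\br{m-k}\quad(m\ne k).
\end{equation}
For $x\in\ell^1$ define
\[
h_x(\la):=\sum_k\frac{x_k}{\la-z_k},\qquad
s_x(\la):=\sum_k\frac{|x_k|}{|\la-z_k|},\qquad
\hat x_m:=\sum_k\frac{|x_k|}{\br{m-k}} .
\]
On $E$ one has $|h_x|\le s_x\le C\|x\|_1$. Dominated convergence and Young's
inequality give, respectively,
\begin{equation}\label{eq:sums}
s_x(\la)\to0\ \mbox{ as }\la\to\infty\mbox{ in }E,
\qquad\quad \|\hat x\|_2\le2\|x\|_1 .
\end{equation}

\medskip

\noindent{\em Infinite products:} Let
\[
P(\la):=\prod_k\frac{z_k-\la}{\pi_k},\qquad
P_j(\la):=\frac{2P(\la)}{\la-z_j}=-\frac2{\pi_j}\prod_{k\ne j}\frac{z_k-\la}{\pi_k}.
\]
The sequence $a_k:=z_k-k\pi$ is bounded in $\ell^2$, and the factors with
indices $\pm k\ne0$ multiply to
\[
1+\frac{a_k-a_{-k}}{k\pi}-\frac{(a_k-\la)(a_{-k}-\la)}{k^2\pi^2}.
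\]
Hence the products converge, $P$ has the simple zeros $z_k$ and no others, and
$P$ is bounded on $\{|\la|\le r_K\}\times\W$ for every $K\ge N_0$. By the
maximum principle and \eqref{eq:geometry}, the $P_j$ are bounded there
uniformly in $j$. By (A1) all these functions are analytic on $\C\times\W$.

To compare $P$ with the canonical root we set
\begin{equation}\label{eq:Q}
q_k:=\frac{z_k-\la}{w_k},\qquad
Q:=\prod_kq_k=\frac{2iP}{\sqrt[c]{\RR}},\qquad Q_m:=\prod_{k\ne m}q_k .
\end{equation}

\begin{Lemma}\label{lem:Q}
Outside $U_k$ one has $|q_k^{\pm1}-1|\le Cg_k/|\la-z_k|$. Consequently $Q$ is
holomorphic off the cuts $G_k$, $Q_m$ is holomorphic near $\overline{U_m}$, and
\[
|Q-1|\le Cs_g\ \mbox{ on }E,\qquad
|Q_m^{\pm1}-1|\le C\hat g_m\ \mbox{ on }\overline{U_m}.
\]
In particular these functions are uniformly bounded on the indicated sets, and
$Q\to1$ as $\la\to\infty$ in $E$.
\end{Lemma}

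\noindent{\em Proof.} The functions $(\la-z_k)(q_k^{\pm1}-1)$ are holomorphic
outside $U_k'$, including at infinity, and $c\le|q_k|\le C$ on $\Ga_k$. By the
maximum principle it suffices to show that $|q_k-1|\le Cg_k$ on $\Ga_k$. This
is clear for $|k|<N_0$. For $|k|\ge N_0$ the function
\begin{equation}\label{eq:q}
q_k^{-2}=1-\frac{\gamma_k^2}{4(\tau_k-\la)^2}
\end{equation}
omits $(-\infty,0]$ off the segment $G_k$. Hence $\mathop{\rm Re}q_k>0$, and on
$\Ga_k$
\[
|q_k-1|\le|q_k^2-1|=\frac{|\gamma_k|^2}{4|w_k|^2}\le Cg_k .
\]
The other claims follow from \eqref{eq:geometry}, \eqref{eq:sums}, and the
inequality $|\prod_k(1+x_k)-1|\le\|x\|_1e^{\|x\|_1}$.
\finishproof


\section{Proof of Theorems \ref{th:growth} and \ref{th:vanishing}}
\label{sec:vanishing}

In this section $\varphi\in\W$ is fixed. We work on one sheet, so that no
$B$-cycles are needed. For an entire function $\zeta$ write
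$f:=\zeta/\sqrt[c]{\RR}$, and let $J:=\{|\la|\,|\,\la\in\bigcup_kG_k\}$.

\begin{Lemma}\label{lem:wirtinger}
If $\zeta$ vanishes on $Z_\varphi$ and all $A$-periods of $\om_\zeta$ are zero,
then for every $r>0$ outside $J$,
\begin{equation}\label{eq:wirtinger}
V(r)\le r^2\int_0^{2\pi}|f(re^{i\theta})|^2\,d\theta=\frac r2\,V'(r).
\end{equation}
\end{Lemma}

\noindent{\em Proof.} Since its periods vanish, $f$ has a single valued
primitive $F$ on $\C\setminus\bigcup_kG_k$. At a cut that consists of one
point, $f$ and $F$ have removable singularities. Let $G_k$ be any other cut.
At its end points $f=O(|\la-\la_k^\pm|^{-1/2})$, so $F$ is bounded near $G_k$,
and small circles around the end points contribute nothing in the limit to the
integrals of $dF$ and $\overline F\,dF$. The boundary values on the two sides
of $G_k$ satisfy $f_-=-f_+$. Hence $F_++F_-$ equals a constant $\kappa$ along
$G_k$, and the vanishing of the $k$-th period means that
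$\int_{G_k}f_+\,d\la=0$. The integral of $\overline F\,dF$ over both sides of
the cut is therefore
\[
\int_{G_k}\big(\overline{F_+}f_+-\overline{F_-}f_-\big)\,d\la
=\overline\kappa\int_{G_k}f_+\,d\la=0 .
\]
So in Stokes' formula for the slit disk $\{|\la|<r\}\setminus\bigcup_kG_k$ only
the outer circle contributes. With
$F(re^{i\theta})=\sum_{l\in\Z}F_le^{il\theta}$ we get
\[
V(r)=\frac1i\int_{|\la|=r}\overline F\,dF=2\pi\sum_ll\,|F_l|^2
\le2\pi\sum_ll^2|F_l|^2=r^2\int_0^{2\pi}|f(re^{i\theta})|^2\,d\theta .
\]
The equality in \eqref{eq:wirtinger} follows from the definition of $V$.
\finishproof

\noindent{\em Proof of Theorems~\ref{th:growth} and \ref{th:vanishing}.} For
$|k|\ge N_0$ the cut $G_k$ contributes to $J$ an interval of length at most
$|\gamma_k|$ near $|k|\pi$. As $\sum_{k\ne0}|\gamma_k|/|k|<\infty$, the number
$I:=\int_{J\cap[1,\infty)}d\rho/\rho$ is finite. If $\zeta\not\equiv0$, then
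$V$ is positive and increasing, and \eqref{eq:wirtinger} gives for $r\ge1$
\[
\log\frac{V(r)}{V(1)}\ge\int_{[1,r]\setminus J}\frac{2\,d\rho}\rho\ge2\log r-2I .
\]
This proves Theorem~\ref{th:growth}, and with it Theorem~\ref{th:vanishing}.
\finishproof

\begin{Coro}\label{coro:liouville}
Let $\zeta$ be entire. If all $A$-periods of $\om_\zeta$ are zero and
$f(\la)\to0$ as $\la\to\infty$ in $E$, then $\zeta\equiv0$.
\end{Coro}

\noindent{\em Proof.} By \eqref{eq:node}, $\zeta$ vanishes on $Z_\varphi$. By
\eqref{eq:wirtinger}, $V(r_K)=o(r_K^2)$ as $K\to\infty$. Now apply
Theorem~\ref{th:growth}.
\finishproof


\section{Outline of proof of Theorem~\ref{th:main}}\label{sec:outline}

We look for all the $\zeta_n$ among the entire functions
\[
\xi_\beta:=\sum_j\beta_jP_j=2Ph_\beta,\qquad\beta\in\ell^1 .
\]
By \eqref{eq:Q}, $\xi_\beta/\sqrt[c]{\RR}=-iQh_\beta$. The series $h_\beta$
converges uniformly on $E$, so
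\begin{equation}\label{eq:T}
\frac1{2\pi}\int_{A_m}\om_{\xi_\beta}=\sum_jT_{mj}\beta_j,\qquad
T_{mj}:=\frac1{2\pi i}\int_{\Ga_m}\frac{Q(\la)}{\la-z_j}\,d\la .
\end{equation}
Let $e_n$ be the $n$-th unit vector in $\ell^1$. The first step, carried out in
Section~\ref{sec:existence}, is to invert $T=(T_{mj})$.

\begin{Prop}\label{prop:inverse}
For every $\varphi\in\W$, $T$ is an isomorphism of $\ell^1$, and
$T^{-1}:\W\to{\mathcal L}(\ell^1)$ is analytic. The columns
$\beta^n:=T^{-1}e_n$ satisfy $\sum_j\beta^n_j=1$.
\end{Prop}

We shrink $\W$ so that $\|T^{-1}\|\le C$, and define
\[
\zeta_n:=\xi_{\beta^n}.
\]
Then \eqref{eq:normalization} holds by \eqref{eq:T}. The partial sums of
$\sum_j\beta_j^nP_j$ are analytic and locally uniformly bounded on
$\C\times\W$, so $\zeta_n$ is analytic by (A1). Since
\[
\frac{\la-z_n}{\la-z_j}=1+\frac{z_j-z_n}{\la-z_j}
\qquad\mbox{and}\qquad\sum_j\beta_j^n=1,
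\]
we can write
\begin{equation}\label{eq:factor}
\zeta_n=P_n\,(1+h_{\alpha^n}),\qquad\alpha_j^n:=(z_j-z_n)\beta_j^n .
\end{equation}
The second step is a bound on these coefficients.

\begin{Prop}\label{prop:alpha}
For all $n\in\Z$ and $\varphi\in\W$ there is a nonnegative sequence $b^n$ with
$\|b^n\|_2\le C$ such that $|\alpha_m^n|\le g_mb_m^n$ for every $m\in\Z$.
\end{Prop}

We prove this in Section~\ref{sec:zeros}, and then read off (i)--(iv) from
\eqref{eq:factor} and \eqref{eq:node}.


\section{Existence of normalized differentials}\label{sec:existence}

Both propositions rest on the following estimate.

\begin{Lemma}\label{lem:T}
For all $m,j\in\Z$ one has $T_{mj}=Q_m(z_m)\,\delta_{mj}+S_{mj}$, where
\begin{equation}\label{eq:S}
|S_{mj}|\le\frac{Cg_m}{\br{m-j}}\Big(\hat g_m+\frac1{\br{m-j}}\Big).
\end{equation}
In particular $\br{m-j}|S_{mj}|\le Cg_m$.
\end{Lemma}

\noindent{\em Proof.} We use $Q=q_mQ_m$ and the bounds of Lemma~\ref{lem:Q}.
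By Cauchy's formula,
\[
S_{mm}=\frac1{2\pi i}\int_{\Ga_m}\frac{(q_m-1)\,Q_m}{\la-z_m}\,d\la=O(g_m).
\]
Let $j\ne m$. If $|m|<N_0$, then $\hat g_m\ge g_m=1$, and \eqref{eq:S} holds
because the integrand in \eqref{eq:T} is $O(1/\br{m-j})$. If $|m|\ge N_0$, then
$q_m=1+O(\la^{-2})$ at infinity by \eqref{eq:q}, so $\int_{\Ga_m}q_m\,d\la=0$.
The function
\[
v:=\frac{Q_m}{\la-z_j}-\frac1{z_m-z_j}
=\frac{Q_m-1}{\la-z_j}+\frac{z_m-\la}{(\la-z_j)(z_m-z_j)}
\]
is holomorphic near $\overline{U_m}$, so $\int_{\Ga_m}v\,d\la=0$ as well. Hence
\[
S_{mj}=\frac1{2\pi i}\int_{\Ga_m}(q_m-1)\,v\,d\la .
\]
On $\Ga_m$ we have $|q_m-1|\le Cg_m$ and
$|v|\le C\hat g_m/\br{m-j}+C/\br{m-j}^2$. This gives \eqref{eq:S}. The last
assertion follows from $\hat g_m\le\|g\|_1\le C$.
\finishproof

\noindent{\em Proof of Proposition~\ref{prop:inverse}.} By Lemmas~\ref{lem:Q}
and \ref{lem:T}, $\|T\|\le C$, and the rows $|m|>K$ of $T-Id$ form an operator
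of norm at most
\[
C\sup_{|m|>K}\hat g_m+C\sum_{|m|>K}g_m .
\]
For fixed $\varphi$ this tends to zero as $K\to\infty$. So $T-Id$ is a norm
limit of operators of finite rank, and hence compact.

Suppose that $T\beta=0$. Then all $A$-periods of $\om_{\xi_\beta}$ vanish, and
$\xi_\beta/\sqrt[c]{\RR}=-iQh_\beta$ tends to zero at infinity in $E$ by
\eqref{eq:sums}. Corollary~\ref{coro:liouville} gives $\xi_\beta\equiv0$. As
$\xi_\beta(z_j)=\beta_jP_j(z_j)$ and $P_j(z_j)\ne0$, we get $\beta=0$. By the
Fredholm alternative $T$ is invertible.

By (A1), applied to the partial products of $Q$ and then to the Riemann sums of
the integral in \eqref{eq:T}, each $T_{mj}$ is analytic on $\W$. By (A2) so is
$T$, and hence $T^{-1}$. Finally, $Q\to1$ at infinity in $E$, so that
\[
\sum_mT_{mj}=\lim_{K\to\infty}\frac1{2\pi i}\int_{|\la|=r_K}
\frac{Q(\la)}{\la-z_j}\,d\la=1
\]
for every $j$. Therefore $\sum_j\beta_j^n=\sum_m(T\beta^n)_m=1$.
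\finishproof


\section{Estimates of the zeros}\label{sec:zeros}

\noindent{\em Proof of Proposition~\ref{prop:alpha}.} Write $\beta=\beta^n$, so
that $T\beta=e_n$ and $\|\beta\|_1\le C$. We first show that the sequence
$y_j:=\br{j-n}\beta_j$ satisfies $\|y\|_1\le C$.

For $M\ge1$ put $d_j:=\min\{|j-n|,M\}$, and let $x\in\ell^1$ be given by
$x_j:=d_j\beta_j$. Since $d_n=0$, we have $d_m(T\beta)_m=0$ for all $m$, and so
\[
(Tx)_m=\sum_jT_{mj}(d_j-d_m)\beta_j=\sum_jS_{mj}(d_j-d_m)\beta_j .
\]
As $|d_j-d_m|\le|j-m|$, Lemma~\ref{lem:T} bounds this by $Cg_m\|\beta\|_1$.
Thus $\|x\|_1\le C\|T^{-1}\|\,\|g\|_1\|\beta\|_1\le C$. Letting $M\to\infty$ we
obtain $\|y\|_1\le C$.

Now let $m\ne n$. The $m$-th equation of $T\beta=e_n$ reads
$Q_m(z_m)\beta_m=-\sum_jS_{mj}\beta_j$. Here $|Q_m(z_m)|\ge c$ by
Lemma~\ref{lem:Q}. From $|z_m-z_n|\le C\br{m-j}\br{j-n}$ and \eqref{eq:S} we
get
\[
|\alpha_m^n|\le C\sum_j\br{m-j}|S_{mj}|\,|y_j|
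\le Cg_m\big(\hat g_m\|y\|_1+\hat y_m\big).
\]
By \eqref{eq:sums} the sequence in parentheses has $\ell^2$-norm at most $C$.
Since $\alpha_n^n=0$, the proof is complete.
\finishproof

\noindent{\em Proof of Theorem~\ref{th:main}.} Analyticity and
\eqref{eq:normalization} were obtained in Section~\ref{sec:outline}.

\smallskip

(i) By Proposition~\ref{prop:alpha}, $|\alpha_k^n|\le Cg_k$. Hence for
$\la\in E$,
\[
s_{\alpha^n}(\la)\le C\|g(\varphi)-g(\psi)\|_1+
C\sum_k\frac{g_k(\psi)}{\dist(\la,U_k')} .
\]
The first term is small for $\varphi$ near $\psi$. The second does not depend
on $\varphi$ or $n$ and tends to zero as $\la\to\infty$ in $E$. So after a last
shrinking of $\W$ there is $N\ge N_0$ such that, for all $n\in\Z$ and
$\varphi\in\W$,
\begin{equation}\label{eq:half}
s_{\alpha^n}(\la)\le1/2\qquad\mbox{for }\la\in E,\ |\la|\ge r_N .
\end{equation}
By \eqref{eq:factor}, $|\zeta_n-P_n|\le|P_n|/2$ on this set, and so $\zeta_n$
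has no zeros there. Its complement consists of the disks $D_0(r_N)$ and $U_k$,
$|k|>N$. By Rouch\'e's theorem, $\zeta_n$ has as many zeros in each of them as
$P_n$, whose zeros are the $z_k$, $k\ne n$. This gives the required labelling.
For $|k|>N$ the zero $\sigma_k^n$ is simple, hence analytic in $\varphi$ by the
implicit function theorem.

\smallskip

(ii) Let $|k|>N$, $k\ne n$, and put
$u(\la):=\sum_{j\ne k}\alpha_j^n/(\la-z_j)$. By \eqref{eq:half} and the maximum
principle, $|u|\le1/2$ on $U_k$. Since $z_k=\tau_k$, formula \eqref{eq:factor}
becomes
\[
\zeta_n=\frac{P_n}{\la-\tau_k}\,\big((\la-\tau_k)(1+u)+\alpha_k^n\big),
\]
and the first factor has no zero in $U_k$. Setting $\la=\sigma_k^n$ we find
\[
|\sigma_k^n-\tau_k|\le2|\alpha_k^n|\le2|\gamma_k|^2b_k^n .
\]

\smallskip

(iii) By (ii), the sequence $(\sigma_k^n-z_k)_{k\ne n}$ is summable. As for
$P$, the right hand side of (iii) is therefore an entire function $\Pi_n$, and
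it has the same zeros as $\zeta_n$, with the same multiplicities. By
\eqref{eq:sums}, both
\[
\frac{\Pi_n}{P_n}=\prod_{k\ne n}\Big(1+\frac{\sigma_k^n-z_k}{z_k-\la}\Big)
\qquad\mbox{and}\qquad\frac{\zeta_n}{P_n}=1+h_{\alpha^n}
\]
tend to $1$ as $\la\to\infty$ in $E$. So the entire function $\zeta_n/\Pi_n$
tends to $1$ uniformly on the circles $|\la|=r_K$, and it equals $1$ by the
maximum principle.

\smallskip

(iv) Let $\gamma_k=0$. By \eqref{eq:normalization} and \eqref{eq:node},
$\zeta_n(\tau_k)=0$ exactly when $k\ne n$. Near $(\tau_k,0)$ the surface
${\mathcal C}^\bullet_\varphi$ consists of two punctured disks with coordinate
$\la$, on each of which $w$ vanishes to first order at $\tau_k$. Thus $\om_n$
has a removable singularity there if $k\ne n$, and a simple pole if $k=n$. It
is locally square integrable in the first case and not in the second.
\finishproof

\begin{Rem}
For any function $\zeta_n$ satisfying (ii) and (iii), the computation above
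gives $\zeta_n/P_n\to1$, and hence $\zeta_n/\sqrt[c]{\RR}\to0$, at infinity in
$E$. By Corollary~\ref{coro:liouville} such a function is determined by
\eqref{eq:normalization}. The differentials constructed here therefore coincide
with those of \cite{KT}.
\end{Rem}


\end{document}
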